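# A short proof of the Tomassini–Venturini theorem on Reeb flows and the complex Monge–Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tomassini and Venturini characterized, by analyticity of the Reeb flow, the contact forms on a real hypersurface that come from a defining function solving the homogeneous complex Monge–Ampère equation. Their proof uses the theory of generalized analytic functions. We give a one-page proof whose main step is the identity theorem applied to a determinant. As in their proof, analyticity must be understood uniformly in the initial point. We show that the statement is false otherwise, and we determine how much uniformity is needed.

## 1. Introduction

Let $M$ be a complex manifold of dimension $n+1$ with complex structure $J$, and write $d^cu=-du\circ J$. Throughout, $3\le k\le\infty$ and:

- $V\subset M$ is a closed real hypersurface of class $C^k$, and $H=TV\cap J(TV)$;
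- $\theta$ is a $C^{k-1}$ contact form on $V$ with kernel $H$;
- the Reeb field $\xi$, defined by $\theta(\xi)=1$ and $\iota_\xi d\theta=0$, is of class $C^k$ as a map $V\to TM$.

The local flow $g_t$ of $\xi$ is of class $C^k$. It preserves $\xi$ and $\theta$, and hence $H$. We seek a real function $u$ on a neighbourhood of $V$ such that

$$
(dd^cu)^{n+1}=0,\qquad du\wedge d^cu\wedge(dd^cu)^n\ne0,\qquad u|_V=0,\qquad d^cu|_{TV}=\theta. \tag{MA}
$$

### Known results

Bedford and Burns [BB] proved existence for real analytic data and uniqueness of $C^3$ solutions. The main theorem of Tomassini and Venturini [TV, Theorem 4.1] states that (MA) has a $C^k$ solution if and only if the integral curves of $\xi$ are real analytic in $M$. Numbering and descriptions refer to the arXiv version of [TV].

Following Duchamp and Kalka [DK], they define $u$ by continuing the flow to imaginary time. The difficulty is to verify the equation. They extend $\xi$ to a "calibrated foliation" and compute single and double commutators in a frame. This gives a first order elliptic system for $L_\xi d^cu$ on each leaf, to which they apply a theorem on the zeros of generalized analytic vectors [GB, Theorem 3.12]. The sequel [TV2] relies on this argument, and I know of no other proof for non-analytic data. Rubinstein and Zelditch [RZ] prove a related criterion for geodesics of Kähler metrics, using the Green operator of a compact Kähler manifold.

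### The meaning of the hypothesis

**Definition.** A *complex flow* of $\xi$ is a continuous map

$$F:\{(p,z)\in V\times\mathbb C:\ |z|<\varepsilon(p)\}\to M,$$

with $\varepsilon$ positive and continuous, which is holomorphic in $z=t+is$ and satisfies $F(p,t)=g_t(p)$ for real $t$.

We shrink $\varepsilon$ freely. Up to shrinking, $F$ is unique by the identity theorem.

The existence proof in [TV] begins by taking for granted that analytic integral curves provide such a map, and then treats it as being of class $C^k$ (see the proof of their Theorem 3.1). In [TV3, §3] the same authors state this assumption explicitly, for smooth data, under the name *uniformly real analytic flow*. It does not follow from analyticity of each curve separately. With that literal reading **the existence statement is false**, by Theorem 3 below.

### Results

**Theorem 1.**

(a) *If $\xi$ has a complex flow $F$ of class $C^r$, where $2\le r\le k$, then*

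$$u(F(p,is))=-s \tag{1}$$

*defines a $C^r$ solution of (MA) with zero set $V$. The discs $F(p,\cdot)$ are tangent to $\ker dd^cu$, and the Monge–Ampère foliation induces the Reeb foliation on $V$.*

(b) *If (MA) has a $C^3$ solution $u$, then $\xi$ has a complex flow and (1) holds. In particular, the integral curves of $\xi$ are real analytic and $u$ is unique near $V$.*

With $r=k$, this is the full theorem of Tomassini and Venturini under the hypothesis their proof uses. No compactness or sign condition on the Levi form is needed. **The main contribution is the proof of (a)**, which uses no commutator calculus, no elliptic system and no generalized analytic functions. Section 2 contains the whole proof of Theorem 1.

The other two theorems appear to be new. They are not used to prove Theorem 1, but settle the point that [TV] passes over. The first shows that the differentiability of $F$ is almost automatic. Let $\nu$ be the $(1,0)$-form along $V$ with kernel $H$ and $\nu(\xi)=1$, regarded as a map from $V$ to the holomorphic cotangent bundle of $M$.

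**Theorem 2.**

(a) *Every complex flow is of class $C^{k-1}$ near $V\times\{0\}$, and so gives a $C^{k-1}$ solution of (MA).*

(b) *(MA) has a $C^k$ solution if and only if $(p,t)\mapsto\nu(g_t(p))$ extends to a $C^{k-1}$ map, holomorphic in $z$, near $V\times\{0\}$ in $V\times\mathbb C$.*

(c) *If $k=\infty$, or if $V$ is of class $C^{k,\alpha}$ for some $0<\alpha<1$, then (MA) has a $C^k$ solution if and only if $\xi$ has a complex flow.*

The second shows that neither tacit assumption of [TV] can simply be dropped.

**Theorem 3.** *There are strictly pseudoconvex examples with $n=1$ of each of the following.*

(a) *The data are $C^\infty$ and every Reeb orbit extends to an entire curve, but (MA) has no $C^3$ solution.*

(b) *For any given finite $k\ge3$, a complex flow exists, but (MA) has no $C^k$ solution.*

## 2. Proof of Theorem 1

### (a) Existence

Put $\Phi(p,s)=F(p,is)$. Then $\Phi(p,0)=p$, and $\partial_s\Phi(p,0)=J\xi$ is transverse to $V$ because $\xi\notin H$. By the inverse function theorem along the closed submanifold $V$, after shrinking $\varepsilon$, the map $\Phi$ is a $C^r$ diffeomorphism onto a neighbourhood of $V$. So (1) defines a $C^r$ function with zero set $V$. We claim that

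$$\Phi^*d^cu=\theta, \tag{2}$$

where $\theta$ is regarded as a form on $V\times\mathbb R$.

Fix $p\in V$, and let $A_z:T_pV\to T_{F(p,z)}M$ be the differential of $F(\cdot,z)$ at $p$. For each $X\in T_pV$, the field $z\mapsto A_zX$ along the disc $F(p,\cdot)$ is holomorphic, because $\partial_{\bar z}$ commutes with differentiation in $p$. For real $z$, the map $A_z$ is the differential of the Reeb flow, which preserves $\xi$ and the complex hyperplane field $H$. Thus, for real $z$,

$$A_z\xi=\partial_tF(p,z),\qquad \det\nolimits_{\mathbb C}(A_zX_0,\dots,A_zX_n)=0\quad\text{for all }X_0,\dots,X_n\in H_p. \tag{3}$$

Here the determinant is a holomorphic section of $\Lambda^{n+1}_{\mathbb C}TM$ along the disc. By the identity theorem, (3) holds for all $|z|<\varepsilon(p)$.

Now take $z=is$. The space $E=A_{is}H_p$ has real dimension $2n$, since $\Phi$ is a diffeomorphism. By (3), its complex span has complex dimension at most $n$. Therefore $JE=E$.

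By (1), $du$ vanishes on $A_{is}T_pV$, and $du(\partial_s\Phi)=-1$. By (3) and the Cauchy–Riemann equation, $JA_{is}\xi=\partial_s\Phi$. Hence

$$d^cu(E)=-du(E)=0,\qquad d^cu(A_{is}\xi)=-du(\partial_s\Phi)=1,\qquad d^cu(\partial_s\Phi)=du(A_{is}\xi)=0.$$

This proves (2).

At $s=0$, (2) gives $d^cu|_{TV}=\theta$. Differentiating (2) gives $\Phi^*dd^cu=d\theta$. Since $\theta$ is a contact form on a manifold of dimension $2n+1$,

$$\Phi^*(dd^cu)^{n+1}=(d\theta)^{n+1}=0,\qquad \Phi^*\big(du\wedge d^cu\wedge(dd^cu)^n\big)=-ds\wedge\theta\wedge(d\theta)^n\neq0.$$

So $u$ solves (MA).

Finally, the kernel of $d\theta$ on $V\times\mathbb R$ is spanned by $\xi$ and $\partial_s$. For small $t,s$, the identity theorem gives $F(p,t+is)=\Phi(g_t(p),s)$. So the discs $F(p,\cdot)$ are integral surfaces of $\ker dd^cu$, and they meet $V$ in the Reeb orbits. ∎

### (b) The converse

Let $\omega=dd^cu$. Its kernel $K$ is $J$-invariant, and is nonzero because $\omega^{n+1}=0$. Since $du\wedge d^cu\wedge\omega^n$ is a volume form,

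$$\text{a vector annihilated by }du,\ d^cu\text{ and }\omega\text{ is zero.} \tag{4}$$

So $(du,d^cu):K\to\mathbb R^2$ is an isomorphism at each point. Let $\eta$ be the $C^1$ section of $K$ with $du(\eta)=0$ and $d^cu(\eta)=1$. Then $du(J\eta)=-1$ and $d^cu(J\eta)=0$. On $V$ we have $\eta=\xi$, by the definition of the Reeb field.

For $\beta=du,\ d^cu,\ \omega$, Cartan's formula gives $L_\eta\beta=0$, and so

$$\iota_{[\eta,J\eta]}\beta=L_\eta(\iota_{J\eta}\beta)-\iota_{J\eta}L_\eta\beta=0.$$

By (4), $[\eta,J\eta]=0$, so the two flows commute. The $C^1$ map

$$F(p,t+is)=\exp(sJ\eta)\exp(t\eta)\,p$$

therefore satisfies $\partial_sF=J\partial_tF$, and is a complex flow. Equation (1) follows from $du(J\eta)=-1$. It determines $u$ near $V$, since the points $F(p,is)$ fill a neighbourhood of $V$. ∎

**Credits.** Formula (1) is the construction of [DK] and [TV]. Part (b) condenses the commuting-fields argument found in both papers. For a function already known to solve the equation, the product structure (2) appears in [DK, §2]. Holomorphic variation fields along leaves are familiar from Lempert and Szőke [LS]. The new step is to obtain (2), and hence the equation, from the determinant in (3).

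**Remark.** The proof of (2) uses only that $\ker\theta=H$, that $\theta(\xi)=1$, and that the flow preserves $H$. It therefore also applies to transverse infinitesimal symmetries of Levi degenerate hypersurfaces, the setting of [TV, Theorem 3.1].

## 3. Automatic regularity: proof of Theorem 2

We use Bernstein's classical method of Chebyshev expansion. Let $\|\cdot\|_m$ denote the $C^m$ norm on a ball $B\subset\mathbb R^d$, understood as a Hölder norm when $m$ is not an integer. We need the standard interpolation inequality [H, Appendix A]:

$$\|c\|_l\le C\|c\|_0^{1-l/m}\|c\|_m^{l/m},\qquad 0\le l<m.$$

**Lemma.** *Let $f(p,z)$ be bounded on $B\times\{|z|<3\epsilon\}$ and holomorphic in $z$. Suppose that $\|f(\cdot,t)\|_m$ is bounded for real $t$. Then, for each integer $0\le l<m$, the function $f$ is $C^l$ on $B\times\{|z|<\epsilon'\}$, where $\epsilon'>0$ depends only on $\epsilon$ and $l/m$.*

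*Proof.* On the annulus $1/2\le|w|\le2$, expand

$$f\big(p,\epsilon(w+w^{-1})\big)=\sum_{j\in\mathbb Z}c_j(p)w^j.$$

Cauchy's formula on the boundary circles gives $\|c_j\|_0\le C2^{-|j|}$. On the unit circle, where $w+w^{-1}$ is real, it gives $\|c_j\|_m\le C$. Hence $\|c_j\|_l\le CR^{-|j|}$ with $R=2^{1-l/m}>1$. The series therefore converges locally in $C^l$ for $1/R<|w|<R$. Finally, $w\mapsto\epsilon(w+w^{-1})$ maps a neighbourhood of $i$ biholomorphically onto a neighbourhood of $0$. ∎

**Proof of (a).** Apply the lemma to $F$ in local charts, with $m=k$ and $l=k-1$. If $k=\infty$, take $m=2l$ for every $l\ge1$. Then apply Theorem 1(a) with $r=k-1$.

**Proof of (b).** For a real $C^2$ function $u$ and a holomorphic curve $f$, the chain rule in holomorphic coordinates gives $\partial_{\bar z}(u_j\circ f)=\sum_l u_{j\bar l}\,\overline{f_l'}$. This yields a familiar fact (cf. [BK]):

$$\partial u\circ f\text{ is holomorphic}\iff f\text{ is tangent to }\ker dd^cu. \tag{5}$$

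Either condition in (b) provides a complex flow $F$: the first by Theorem 1(b), the second by projection to $M$. Let $u$ be the $C^{k-1}$ solution given by (a). Any $C^k$ solution equals $u$ near $V$, by (1).

The form $-2i\partial u=d^cu-i\,du$ equals $\nu$ along $V$. By (5), the map

$$G=(-2i\partial u)\circ F$$

is therefore the holomorphic extension in time of $\nu(g_t(p))$. Now $F$ is $C^{k-1}$, and $\Phi$ is a $C^{k-1}$ diffeomorphism. So $G$ is $C^{k-1}$ near $V\times\{0\}$ if and only if $\partial u$ is $C^{k-1}$ near $V$, that is, if and only if $u$ is $C^k$ there.

**Proof of (c).** Necessity is Theorem 1(b). Sufficiency for $k=\infty$ is (a).

Suppose that $V$ is $C^{k,\alpha}$ and has a complex flow. Locally $\nu=\partial\rho/\partial\rho(\xi)$ for a $C^{k,\alpha}$ defining function $\rho$. So the continuous map $G$ above is $C^{k-1,\alpha}$ for real time. The lemma, with $m=k-1+\alpha$ and $l=k-1$, shows that $G$ is $C^{k-1}$ near $V\times\{0\}$. Now apply (b). ∎

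## 4. Counterexamples: proof of Theorem 3

### (a) Analytic orbits do not suffice

In $\mathbb C^2$, with coordinates $(x+iy,\ a+ib)$, let $V=\{b=y^2/2\}$. In the coordinates $(x,y,a)$ on $V$, we have $H=\ker(da-y\,dx)$. Put

$$h(x,t)=t+e^{-1/x^2}\sin(t/x^4),\qquad h(0,t)=t.$$

This function is smooth on $\mathbb R^2$, and $|h_t-1|\le4e^{-2}<1$. Hence

$$\Psi(x,\sigma,t)=(x,\ h_x+\sigma h_t,\ h)$$

is a diffeomorphism $\mathbb R^3\to V$, and $\Psi^*(da-y\,dx)=h_t\,(dt-\sigma\,dx)$.

Thus $\theta=\Psi_*(dt-\sigma\,dx)$ is a smooth contact form with kernel $H$. Its Reeb orbits are $t\mapsto\Psi(x,\sigma,t)$, and each extends to an entire curve in $\mathbb C^2$.

The extended orbit through the point $(x,0)\in\mathbb C^2$ has first coordinate $x+ih_x(x,z)$. If a complex flow existed, $h_x(x,is)$ would stay bounded as $x\to0^+$, for some fixed $s>0$. Integrating in $x$, so would

$$h(x,is)=is+ie^{-1/x^2}\sinh(s/x^4).$$

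But this is unbounded. By Theorem 1(b), there is no $C^3$ solution. ∎

### (b) A derivative can be lost

We construct a solution that is $C^k$ on a closed half-space containing its zero set, but is not $C^k$ near that zero set.

**Step 1: a linear space of solutions.** On $\{(\tau,w)\in\mathbb C^2:\operatorname{Im}\tau>0\}$, write $w=x+\tau y$ with $x,y$ real, and use $(\tau,x,y)$ as coordinates. Call a real $C^2$ function $v$ *adapted* if the complex lines $(x,y)=\text{const}$ are tangent to $\ker dd^cv$. This condition is linear, and it implies $(dd^cv)^2=0$.

Let $P(\tau,\lambda)=\pi^{-1}\operatorname{Im}\frac1{\lambda-\tau}$ be the Poisson kernel. For real $\lambda$ and a smooth real function $\gamma$, the differential of $P(\tau,\lambda)\gamma(x+\lambda y)$ is

$$\frac1\pi\operatorname{Im}\left[\frac{\gamma\,d\tau}{(\lambda-\tau)^2}+\frac{\gamma'\,(dw-y\,d\tau)}{\lambda-\tau}\right].$$

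The coefficients of $d\tau$ and $dw$ are holomorphic on each line, so this function is adapted by (5).

**Step 2: building blocks.** Choose a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. Put $\gamma_\delta(s)=s^k\chi(|s|^\delta)/k!$. This function is smooth and is supported in $|s|\le2^{-1/\delta}$. For $l\ge1$ we have $s^l\partial_s^l\chi(|s|^\delta)=O(\delta)$. Hence, as $\delta\to0$,

$$\gamma_\delta\to0\ \text{ in }C^{k-1}(\mathbb R),\qquad \gamma_\delta^{(k)}(s)=\chi(|s|^\delta)+O(\delta)\ \text{ uniformly in }s.$$

Write $(x,y)=\varrho(\cos\phi,\sin\phi)$. Since $t\mapsto\chi(e^t)$ is Lipschitz,

$$\int_{\mathbb R}\frac{|\chi(|x+\lambda y|^\delta)-\chi(\varrho^\delta)|}{1+\lambda^2}\,d\lambda\le C\delta\int_{\mathbb R}\frac{\big|\log|\cos\phi+\lambda\sin\phi|\big|}{1+\lambda^2}\,d\lambda\le C'\delta.$$

The substitution $\lambda=\tan\psi$ shows that $C'$ is independent of $\phi$.

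For $j\ge1$, set

$$f_j(\tau)=\frac{e^{-j}e^{ij^2(\tau-i)}}{(1-i\tau)^k},\qquad v_j=\int_{\mathbb R}P(\tau,\lambda)\,\operatorname{Re}f_j(\lambda)\,\gamma_{\delta_j}(x+\lambda y)\,d\lambda.$$

For $0\le l\le k$, the holomorphic function $\tau^lf_j$ is bounded on the closed upper half-plane, so it is the Poisson integral of its boundary values. The same bound shows that $v_j$ is $C^k$ and adapted.

By the estimates above, we can choose $0<\delta_j\le1/j$ so small that the following holds for $|\tau-i|\le1/2$ and all $(x,y)$. The $(x,y)$-derivatives of $v_j$ of orders $0,\dots,k-1$ are bounded by $2^{-j}$, and

$$\partial_x^{k-l}\partial_y^lv_j=\chi(\varrho^{\delta_j})\operatorname{Re}\big(\tau^lf_j(\tau)\big)+E_{jl},\qquad |E_{jl}|\le2^{-j}\quad(0\le l\le k). \tag{6}$$

All these functions are harmonic in $\tau$. So on $D=\{|\tau-i|<1/4\}$ the bounds $2^{-j}$ persist under differentiation in $\tau$ and $\bar\tau$, up to constants independent of $j$.

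**Step 3: summation.** Let $v=\sum_jv_j$ on $D\times\mathbb R^2$. It is $C^{k-1}$ and adapted. Where $\operatorname{Im}\tau\ge1$, we have $f_j^{(m)}=O(j^{2m}e^{-j})$. By (6), both $v$ and $v_\tau$ are therefore $C^k$ there, up to the boundary $\operatorname{Im}\tau=1$.

For $3/4<s<1$, on the other hand, the numbers

$$f_j(is)=(1+s)^{-k}e^{j^2(1-s)-j}$$

are positive and have infinite sum. Near any point with $\varrho\ne0$, only finitely many of the functions $\chi(\varrho^{\delta_j})$ are nonzero, so (6) can be summed. It gives $\partial_x^kv(is,x,0)\to+\infty$ as $x\to0$. Thus $v$ is not $C^k$ on any neighbourhood of the point $o=(i,0)\in\mathbb C^2$.

**Step 4: the Cauchy data.** Consider the adapted function

$$u=1-\operatorname{Im}\tau+q+v,\qquad q=P(\tau,1)(x+y)^2+P(\tau,-1)(x-y)^2.$$

Since $k\ge3$, the $2$-jet of $v$ vanishes along $x=y=0$, while $q\ge c\varrho^2$ with $c>0$. Hence $q+v\ge0$ near $o$. Also $du(o)=-d\operatorname{Im}\tau$ and $u_{w\bar w}(o)=1/\pi$. So in a small neighbourhood $M$ of $o$, the set $V=\{u=0\}$ is a strictly pseudoconvex hypersurface contained in $\{\operatorname{Im}\tau\ge1\}$.

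Extend the restriction of $u$ to that half-space to a $C^k$ function. The implicit function theorem shows that $V$ is its zero set near $o$. Thus $V$ is $C^k$, the contact form $\theta=d^cu|_{TV}$ is $C^{k-1}$, and $u$ solves (MA).

Since $u$ is adapted, the Reeb field is tangent to the lines. The condition $-2i\partial u(\xi)=1$ then shows that it is given by

$$\dot x=\dot y=0,\qquad \dot\tau=\frac{i}{2u_\tau}.$$

It is $C^k$ on $V$, by Step 3. The right side is holomorphic in $\tau$ and continuous in all variables, so solving in complex time gives a complex flow $F$. Along it, $\partial_z(u\circ F)=i/2$, so $u$ satisfies (1).

By Theorem 1(b), any $C^k$ solution of (MA) would coincide with $u$ near $o$. This contradicts Step 3. ∎
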